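\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\rn}{\bm}
\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\rest}{\mathord{\vert}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\AEHP}{\texttt{AEHP}}
\def\Erdos{Erd\H{o}s}

\title{Countable Ramsey by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

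\begin{document}
\maketitle

\begin{abstract}
  Coregliano and Malliaris proved that a countable graph, or more generally a countable structure
  in a finite relational language, has an almost uniform set of positive upper density exactly
  when it has an almost stable set of positive upper density. Their proof passes through limit
  objects, a removal lemma, the correspondence between orders and trees, and ultraproducts.

  In this paper, we prove the theorem by one short induction on the order of a half-graph, using
  nothing but averaging over finite sets. One further counting lemma gives the versions for
  convergent sequences, graphons and theons. The same averaging step also yields their
  characterization of the hereditary classes of graphs with the approximate \Erdos--Hajnal
  property.
\end{abstract}

\section{Introduction}

By Ramsey's Theorem, every graph on the positive integers has an infinite clique or anti-clique,
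but such a set may have to be very sparse. One can ask instead for a set of positive upper density
and, in exchange, tolerate a vanishing proportion of wrong pairs. The main theorem of Coregliano
and Malliaris~\cite{CM22}, their stability dichotomy, says that this is possible precisely when
some set of positive upper density is almost stable, that is, spans a vanishing proportion of
half-graphs of some fixed order. They prove it for every finite relational language and in three
forms: for countable models (Theorem~\ref{thm:countable} below), for convergent sequences
(Theorem~\ref{thm:convergent}) and for limit objects (Theorem~\ref{thm:theon}). They also determine
the hereditary classes of graphs in which every convergent sequence has linear-sized almost cliques
or almost anti-cliques (Theorem~\ref{thm:AEHP}). We give simpler proofs of these four statements.

The difficulty in the dichotomy is that the error must tend to zero while the relative size of the
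set stays bounded below. The stable regularity lemma of Malliaris and Shelah~\cite{MS14} (see
also~\cite{MP16,AFP17,CJ26}) does not provide this, since its parts shrink with the error. The
proof in~\cite{CM22} therefore starts in a limit object. It applies a removal lemma, splits sets
along a binary tree, bounds the height of the tree by a theorem of Hodges~\cite{Hod81}, and inducts
on the arities of the predicates. The resulting set is brought back to finite models through
separable realizations of ultraproducts. The closest later work that we know is that of Chernikov
and Towsner~\cite{CT24}, who give a streamlined account in graded probability spaces in terms of
\emph{perfect} sets. These are again found using trees, and finite statements are again obtained
from ultraproducts. Gir\'{o}n~\cite{Gir25} treats almost stable relations through the
Cantor--Bendixson rank of a space of types.

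Our proof stays in the finite. Fix a typical vertex $a$ and consider separately the tuples that are
related to $a$ and those that are not. On either side, if almost all vertices agree with $a$, there
is nothing to do. Otherwise, some typical tuple $b$ separates $a$ from a large set of vertices.
Every half-graph between this set and this side can be lengthened by $a$ and $b$, so there are few
of them and induction applies. This is Lemma~\ref{lem:main}. It produces a large set of vertices
that are almost interchangeable, and a predicate is almost constant on a set whose vertices are
almost interchangeable in every coordinate. The countable theorem follows at once.

Several ingredients have precedents. Splitting according to one vertex and then attaching a pair to
a half-graph is the move behind the theorems of \Erdos--Makkai~\cite{EM66} and Hodges~\cite{Hod81}
(see~\cite{CoT26} for a recent treatment). What we add is that this move can be applied directly to
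densities, so that no tree has to be built and no limit has to be taken. The conclusion of
Lemma~\ref{lem:main} is a sequential form of the $0$-good sets of~\cite{CM22} and the perfect sets
of~\cite{CT24}, and the passage from such sets to homogeneity is standard in stable
regularity~\cite{MS14,AFP17,CT24}. Other borrowed ideas are credited where they are used. No result
of these papers is assumed in our proofs.

\medskip

Section~\ref{sec:notation} fixes notation and records the averaging step. The rest of the text has
three parts.
\begin{itemize}
\item Sections~\ref{sec:finite} and~\ref{sec:countable} contain the whole proof of the dichotomy
  for countable models.
\item Section~\ref{sec:limits} derives the versions for convergent sequences and limit objects.
\item Section~\ref{sec:AEHP} treats the approximate \Erdos--Hajnal property.
\end{itemize}
Some final comments are collected in Section~\ref{sec:concl}.

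\section{Some notation}
\label{sec:notation}

We write $\NN_+\df\{1,2,\ldots\}$ and $[n]\df\{1,\ldots,n\}$. A finite relational language $\cL$ is
fixed throughout, and $k(P)\geq 1$ is the arity of $P\in\cL$. A structure $N$ has vertex set
$V(N)$, and $N\rest_U$ is the substructure induced by $U$. Relations are identified with their
indicator functions. For $Z\subseteq X\times Y$ and $x\in X$, we let
$Z_x\df\{y\in Y\mid (x,y)\in Z\}$.

Most of our objects depend on an index $n$, which we often suppress, and we discard finitely many
indices when convenient. Thus ``choose $x\in X$'' means ``choose $x_n\in X_n$ for each $n$''. The
uniform probability measure on a finite non-empty ambient set, or on a product of such sets, is
denoted by $\mu$. A subset $Z$ is \emph{negligible} if $\mu(Z)\to 0$ and \emph{large} if
$\liminf\mu(Z)>0$. Both properties are inherited by subsequences, and a set that is not negligible
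is large along some subsequence.

\begin{lemma}[Averaging]\label{lem:avg}
  If $Z\subseteq X\times Y$ is large and $Z'\subseteq X\times Y'$ is negligible, then there is
  $x\in X$ such that $Z_x$ is large and $Z'_x$ is negligible. In particular, every large subset of
  $X$ contains an $x$ such that $Z'_x$ is negligible.
\end{lemma}

\begin{proof}
  If $\mu(Z)\geq 2\delta>0$, then at least a $\delta$ proportion of the $x\in X$ have
  $\mu(Z_x)\geq\delta$, and one of these has $\mu(Z'_x)\leq\mu(Z')/\delta$. For the last assertion,
  let $Y$ be a single point.
\end{proof}

\section{Almost trivial sets in finite models}
\label{sec:finite}

This section proves the statement from which all forms of the dichotomy will follow,
Theorem~\ref{thm:finite}. We begin with the two notions that it relates.

\begin{definition}\label{def:almost}
  A \emph{half-graph of order $m$} in a relation $R\subseteq X\times Y$ is a tuple
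  $(a_1,b_1,\ldots,a_m,b_m)\in(X\times Y)^m$ such that $R(a_i,b_j)=1$ exactly when $i\leq j$. The
  \emph{splits} of a $k$-ary relation on $V$ are the $k$ relations between $V$ and $V^{k-1}$
  obtained by singling out one coordinate.

  A sequence of finite non-empty $\cL$-structures is \emph{almost stable} if for every split of
  every predicate there is $m$ such that the half-graphs of order $m$ form a negligible set. It is
  \emph{almost trivial} if for every $P\in\cL$, the proportion of $k(P)$-tuples satisfying $P$
  tends to some $\beta_P\in\{0,1\}$. We call $\beta\df(\beta_P)_{P\in\cL}$ its \emph{pattern}.
\end{definition}

\begin{remark}\label{rmk:easy}
  Almost trivial sequences are almost stable, because a half-graph of order $2$ contains both a
  true and a false instance of the predicate. A unary predicate has no half-graphs of order $2$, as
  $V^0$ is a single point, so it imposes no stability condition.
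\end{remark}

\begin{remark}\label{rmk:graphs}
  For graphs of growing size, \cite{CM22} phrases almost stability as follows: for some $m$, each
  finite graph containing a half-graph of order $m$ has induced density tending to $0$. This
  implies the condition above, since tuples with a repeated vertex are negligible. It is implied by
  almost triviality, since a graph containing a half-graph of order $3$ has an edge and a non-edge.
  Hence our theorems hold with either wording.
\end{remark}

\begin{theorem}\label{thm:finite}
  If $(N_n)_n$ is almost stable, then along some subsequence there are large sets
  $U_n\subseteq V(N_n)$ such that $(N_n\rest_{U_n})_n$ is almost trivial.
\end{theorem}

The proof rests on a lemma about a single relation $R\subseteq X\times Y$. It is convenient to give
half-graphs one extra vertex, so that their two ends look alike. For $A\subseteq X$ and
$B\subseteq Y$, let $L_m(A,B)$ be the set of tuples
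\begin{align*}
  (a_1,b_1,\ldots,a_m,b_m,a_{m+1})\in (A\times B)^m\times A
\end{align*}
in which $R(a_i,b_j)=1$ exactly when $a_i$ is listed before $b_j$. The set of \emph{disagreements}
of $A$ on $B$ is
\begin{align*}
  D(A,B) & \df \{(a,a',b)\in A\times A\times B \mid R(a,b)\neq R(a',b)\}.
\end{align*}
These sets are always measured inside the corresponding products of $X$ and $Y$. In particular,
their measures can only decrease when $A$ shrinks.

\begin{lemma}\label{lem:main}
  Fix $m\geq 0$. If $A$ is large and $L_m(A,B)$ is negligible, then along some subsequence there is
  a large $A'\subseteq A$ such that $D(A',B)$ is negligible.
\end{lemma}

\begin{proof}
  We induct on $m$. The case $m=0$ is vacuous since $L_0(A,B)=A$, so let $m\geq 1$. With $\lambda$
  ranging over $(X\times Y)^{m-1}\times X$, the set
  \begin{align*}
    Z & \df \{(a,b,\lambda) \mid (a,b,\lambda)\in L_m(A,B) \text{ or } (\lambda,b,a)\in L_m(A,B)\}
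  \end{align*}
  is negligible. By Lemma~\ref{lem:avg}, choose $a\in A$ such that $Z_a$ is negligible, and let
  $B_i\df\{b\in B\mid R(a,b)=i\}$ for $i\in\{0,1\}$.

  We claim that if $i\in\{0,1\}$ and $C\subseteq A$ is large along a subsequence, then along a
  further subsequence there is a large $C'\subseteq C$ such that $D(C',B_i)$ is negligible. To see
  this, let
  \begin{align*}
    Q & \df \{(b,x)\in B_i\times C \mid R(x,b)\neq i\}.
  \end{align*}
  If $Q$ is negligible, take $C'\df C$, as $\mu(D(C,B_i))\leq 2\mu(Q)$. Otherwise, pass to a
  subsequence along which $Q$ is large. Lemma~\ref{lem:avg} gives $b$, necessarily in $B_i$, such
  that $Q_b$ is large and $(Z_a)_b$ is negligible. Now $R$ equals $i$ on $\{a\}\times B_i$ and
  $1-i$ on $Q_b\times\{b\}$. So for every $\lambda\in L_{m-1}(Q_b,B_i)$, we have
  \begin{align*}
    (a,b,\lambda) & \in L_m(A,B) \quad\text{if } i=1, &
    (\lambda,b,a) & \in L_m(A,B) \quad\text{if } i=0.
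  \end{align*}
  Thus $L_{m-1}(Q_b,B_i)\subseteq (Z_a)_b$ is negligible, and the inductive hypothesis gives the
  required $C'\subseteq Q_b$. This proves the claim.

  Apply the claim to $A$ with $i=0$, and then to the resulting set with $i=1$. We obtain a large
  $A'$ for which $D(A',B)=D(A',B_0)\cup D(A',B_1)$ is negligible.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:finite}}
  Write $V\df V(N_n)$. Apply Lemma~\ref{lem:main} in turn to each split of each $P\in\cL$, with
  $X=V$ and $B=Y=V^{k(P)-1}$, taking as $A$ first $V$ and then the set produced by the previous
  application. The hypothesis holds because every tuple of $L_m(A,B)$ begins with a half-graph of
  order $m$. Along a subsequence, we get a large $U\subseteq V$ such that $D(U,V^{k(P)-1})$ is
  negligible for every split of every $P$.

  Fix $P$, let $k\df k(P)$ and let $p$ be the proportion of $U^k$ satisfying $P$. Pick
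  $\rn{x},\rn{y}\in U^k$ uniformly and independently, and turn $\rn{x}$ into $\rn{y}$ one
  coordinate at a time. The $i$th step changes the value of $P$ with probability at most
  $\mu(D(U,V^{k-1}))/\mu(U)^{k+1}$, where $D$ refers to the $i$th split. Therefore
  \begin{align*}
    2p(1-p) & = \PP[P(\rn{x})\neq P(\rn{y})] \longrightarrow 0.
  \end{align*}
  Along a further subsequence, each of these finitely many proportions $p$ tends to $0$ or to $1$.
\end{proofof}

\begin{discussion}
  The set $U$ stays large because it is shrunk a bounded number of times, each time by a factor
  that depends on the sequence and not on a prescribed error. Some dependence on the sequence is
  unavoidable, as disjoint unions of many equal cliques show~\cite[Discussion~4.5]{CM22}.
\end{discussion}

\section{Consequences for countable models}
\label{sec:countable}

We can now prove the main theorem of~\cite{CM22}. The gluing of finite sets at the end of the proof
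is the same as theirs.

\begin{theorem}[{\cite[Theorems~4.7 and~6.4]{CM22}}]\label{thm:countable}
  For an $\cL$-structure $N$ on $\NN_+$, the following conditions are equivalent.
  \begin{enumerate}
  \item For some $U\subseteq\NN_+$ and some $n_0<n_1<\cdots$ with
    $\lim_\ell\lvert U\cap[n_\ell]\rvert/n_\ell>0$, the sequence $(N\rest_{U\cap[n_\ell]})_\ell$ is
    almost trivial.\label{countable:trivial}
  \item For some $U\subseteq\NN_+$ and some $n_0<n_1<\cdots$ with
    $\lim_\ell\lvert U\cap[n_\ell]\rvert/n_\ell>0$, the sequence $(N\rest_{U\cap[n_\ell]})_\ell$ is
    almost stable.\label{countable:stable}
  \end{enumerate}
\end{theorem}

\begin{proof}
  Remark~\ref{rmk:easy} gives \ref{countable:trivial}$\implies$\ref{countable:stable}.

  Assume~\ref{countable:stable}. After passing to a subsequence, Theorem~\ref{thm:finite} gives
  sets $U_\ell\subseteq U\cap[n_\ell]$ such that $(N\rest_{U_\ell})_\ell$ is almost trivial and
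  $\lvert U_\ell\rvert/n_\ell\to c>0$. Thinning the sequence further, we may assume that
  $n_{\ell-1}/n_\ell\to 0$. Let
  \begin{align*}
    U' & \df \bigcup_{\ell\geq 1} (U_\ell\setminus[n_{\ell-1}]).
  \end{align*}
  The sets $U'\cap[n_\ell]$ and $U_\ell$ differ in at most $n_{\ell-1}=o(\lvert U_\ell\rvert)$
  vertices, so $U'$ satisfies~\ref{countable:trivial}.
\end{proof}

\section{Consequences for convergent sequences and theons}
\label{sec:limits}

Theorem~\ref{thm:finite} only produces sets along a subsequence. To reach all terms of a convergent
sequence, and also its limit object, we show that large almost trivial sets can be detected by
sampling. We first recall the vocabulary of limits from~\cite{CR20,CM22}.

\begin{definition}
  For finite structures $M$ and $N$, let $p(M,N)$ be the proportion of the $\lvert M\rvert$-subsets
  of $V(N)$ that induce a structure isomorphic to $M$. A sequence $(N_n)_n$ of increasing sizes
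  \emph{converges} to the \emph{limit} $\phi$ if $p(M,N_n)\to\phi(M)$ for every $M$. A limit $\psi$
  is a \emph{sub-object} of $\phi$ if there are a sequence $(N_n)_n$ converging to $\phi$ and sets
  $U_n\subseteq V(N_n)$ with $\lim_n\mu(U_n)>0$ such that $(N_n\rest_{U_n})_n$ converges to $\psi$.

  A limit is \emph{trivial} if the sequences converging to it are almost trivial, and \emph{almost
    weakly stable} if they are almost stable. The choice of sequence does not matter, since the
  limit determines the asymptotic densities of predicates and of half-graphs.
\end{definition}

\begin{definition}
  Let $r(V)$ be the set of finite non-empty subsets of $V$. A \emph{Euclidean structure} $\cN$ over
  a probability space $(X,\mu)$ consists of a measurable set $\cN_P\subseteq X^{r([k(P)])}$ for
  each $P\in\cL$. It defines a random structure $\rn{K}$ on $\NN_+$ as follows. Sample independent
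  points $\rn{x}_A\in X$ for $A\in r(\NN_+)$, and let $P$ hold on a tuple
  $\alpha\colon[k(P)]\to\NN_+$ when $\alpha$ is injective and
  $(\rn{x}_{\alpha(A)})_{A\in r([k(P)])}\in\cN_P$. We set
  $\phi_{\cN}(M)\df\PP[\rn{K}\rest_{[\lvert M\rvert]}\cong M]$.

  When the space is standard and atomless, $\cN$ is called a \emph{theon}. It is a \emph{$T$-on},
  for a universal theory $T$, if $\rn{K}$ is almost surely a model of $T$.
\end{definition}

Changing the $\cN_P$ on null sets affects nothing below, so we take them to be measurable in the
product $\sigma$-algebra. We also omit $T$ from the statements, since the proofs only take
substructures and samples.

\begin{theorem}[{\cite[Theorems~4.3 and~6.3]{CM22}}]\label{thm:convergent}
  For a convergent sequence $(N_n)_n$ of $\cL$-structures, the following conditions are equivalent.
  \begin{enumerate}
  \item There are sets $U_n\subseteq V(N_n)$, one for every $n$, such that $\inf_n\mu(U_n)>0$ and
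    $(N_n\rest_{U_n})_n$ is almost trivial.\label{convergent:trivial}
  \item Along some subsequence, there are sets $U_n\subseteq V(N_n)$ such that
    $\limsup_n\mu(U_n)>0$ and $(N_n\rest_{U_n})_n$ is almost stable.\label{convergent:stable}
  \end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems~3.6 and~5.11]{CM22}}]\label{thm:theon}
  For a theon $\cN$ over $(X,\mu)$, the following conditions are equivalent.
  \begin{enumerate}
  \item Some sub-object of $\phi_{\cN}$ is trivial.\label{theon:trivial}
  \item There is $U\subseteq X$ of positive measure such that the indicator of each $\cN_P$ is
    a.e.\ constant on $\{x \mid x_{\{1\}},\ldots,x_{\{k(P)\}}\in U\}$.\label{theon:set}
  \item Some sub-object of $\phi_{\cN}$ is almost weakly stable.\label{theon:stable}
  \end{enumerate}
\end{theorem}

\begin{discussion}
  In the notation of~\cite{CM22}, item~\ref{theon:set} says that $\phi_{\cN\rest_U^F}$ is trivial
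  for every measure-isomorphism $F$. For a graphon $W$, take the theon whose edge set is
  $\{x\mid h(x_{\{1,2\}})<W(x_{\{1\}},x_{\{2\}})\}$, where $h\colon X\to[0,1]$ is
  measure-preserving. Then item~\ref{theon:set} says that $W$ is a.e.\ $0$ or a.e.\ $1$ on
  $U\times U$.
\end{discussion}

To treat both theorems together, we regard a finite structure $N$ as the Euclidean structure over
$V(N)$ given by the sets $\{x\mid N\vDash P(x_{\{1\}},\ldots,x_{\{k(P)\}})\}$. In this case
$\rn{K}$ just samples vertices of $N$ with repetition.

Fix a pattern $\beta$ and an upper bound $k\geq 1$ on the arities. A set of vertices is
\emph{uniform} if each $P$ takes the value $\beta_P$ on all injective tuples from it. For a
Euclidean structure $\cN$ and a measurable $U\subseteq X$, let
\begin{align*}
  u_t(\cN) & \df \PP\bigl[[t]\text{ is uniform in }\rn{K}\bigr],\\
  e(U) & \df \PP\bigl[[k]\text{ is not uniform in $\rn{K}$ and }
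    \rn{x}_{\{1\}},\ldots,\rn{x}_{\{k\}}\in U\bigr].
\end{align*}
For a limit $\phi$, let $u_t(\phi)$ be the sum of $\phi(M)$ over the isomorphism types $M$ of size
$t$ with $V(M)$ uniform. Then $u_t(\phi_{\cN})=u_t(\cN)$ for a theon $\cN$, and
$u_t(N_n)\to u_t(\phi)$ whenever $(N_n)_n$ converges to $\phi$.

Suppose that $(N_n)_n$ converges to $\phi$ and that, along a subsequence, sets $U_n$ with
$\mu(U_n)\geq c>0$ induce an almost trivial sequence with pattern $\beta$. A sample of $t$ vertices
lies in $U_n$ with probability at least $c^t$, and given this it is uniform with probability
$1-o(1)$. Hence
\begin{align}\label{eq:ut}
  u_t(\phi) & \geq c^t \qquad\text{for every } t\in\NN_+.
\end{align}

The next lemma is a converse to this observation. Its proof is a crude version of the method of
Kleitman and Winston~\cite{KW82}. Related statements for finite graphs and hypergraphs appear in
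property testing~\cite{GGR98,Lan04}, and a sharp one for graphons is~\cite[Theorem~6]{CKP21}.

\begin{lemma}\label{lem:detect}
  For all $c,\epsilon\in(0,1]$ there is $t\in\NN_+$ such that every Euclidean structure $\cN$ with
  $u_t(\cN)\geq c^t$ has a set $U\subseteq X$ with $\mu(U)\geq c/6$ and $e(U)\leq\epsilon$.
\end{lemma}

\begin{proof}
  Let $\eta\df\epsilon(c/6)^k/k$ and take $t$ so large that $2^t(c/3)^{t-k/\eta}<c^t$.

  The \emph{coordinates of} a finite set $S\subseteq\NN_+$ are the $\rn{x}_A$ with $A\subseteq S$.
  For $0\leq j<k$, let $g_j(S)\in[0,1]$ be the probability, given the coordinates of $S$, that
  $S\cup J$ is uniform, where $J$ is any set of $j$ vertices outside $S$. Subsets of uniform sets
  are uniform, so $g_j(S\cup\{v\})\leq g_j(S)$. Call a vertex $v\notin S$ \emph{quiet for $S$} if
  $S\cup\{v\}$ is uniform and
  \begin{align*}
    g_j(S)-g_j(S\cup\{v\}) & \leq\eta \qquad (0\leq j<k).
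  \end{align*}
  This event is determined by the coordinates of $S\cup\{v\}$.

  We claim that for some $S$ and some value of its coordinates, a new vertex is quiet for $S$ with
  probability greater than $c/3$. If $[t]$ is uniform, then $s$ is quiet for $[s-1]$ for all but at
  most $k/\eta$ values of $s\in[t]$, because each exception lowers $\sum_j g_j$ by more than
  $\eta$. If the claim failed, any $q$ prescribed values of $s$ would all be quiet with probability
  at most $(c/3)^q$. A union bound over the set of quiet values would give
  $u_t(\cN)\leq 2^t(c/3)^{t-k/\eta}<c^t$, a contradiction.

  Fix such an $S$ and such a value of its coordinates; note that $S$ is uniform. Let $f(x)$ be the
  probability that $v\notin S$ is quiet for $S$ given $\rn{x}_{\{v\}}=x$, and let
  $U\df\{x\in X\mid f(x)\geq c/6\}$. Since $\int f\,d\mu>c/3$, we have $\mu(U)\geq c/6$.

  Take distinct $v_1,\ldots,v_k\notin S$ and let $\pi$ be the probability that they are all quiet
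  for $S$ but $\{v_1,\ldots,v_k\}$ is not uniform. When this happens, there is $j<k$ such that
  $S\cup\{v_1,\ldots,v_j\}$ is uniform and $S\cup\{v_1,\ldots,v_{j+1}\}$ is not. Given the
  coordinates of $S\cup\{v_{j+1}\}$, the probability of this last event is
  $g_j(S)-g_j(S\cup\{v_{j+1}\})$, which is at most $\eta$ when $v_{j+1}$ is quiet. Hence
  $\pi\leq k\eta$.

  On the other hand, once the points $\rn{x}_{\{v_i\}}$ are given, the $k$ events ``$v_i$ is quiet
  for $S$'' and the event ``$\{v_1,\ldots,v_k\}$ is not uniform'' depend on disjoint sets of the
  remaining coordinates, and the last event does not involve the coordinates of $S$. Hence
  $\pi\geq(c/6)^k e(U)$, which gives $e(U)\leq\epsilon$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:convergent}}
  Remark~\ref{rmk:easy} gives \ref{convergent:trivial}$\implies$\ref{convergent:stable}.

  Assume~\ref{convergent:stable}. Applying Theorem~\ref{thm:finite} along a subsequence on which
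  the given sets are large, we find $\beta$ and $c>0$ for which the limit of $(N_n)_n$
  satisfies~\eqref{eq:ut}. So for each $t$, we have $u_t(N_n)\geq(c/2)^t$ for all sufficiently
  large $n$ in the original sequence. For every $n$, let $U'_n\subseteq V(N_n)$ minimize $e(U'_n)$
  subject to $\mu(U'_n)\geq c/12$. Lemma~\ref{lem:detect} gives $e(U'_n)\to 0$. The proportion of
  $k(P)$-tuples of $U'_n$ on which $P$ differs from $\beta_P$ is at most $e(U'_n)/\mu(U'_n)^k$, so
  these sets satisfy~\ref{convergent:trivial}.
\end{proofof}

For theons, we remove the remaining error by a weak limit, as is done for independent sets of
graphons in~\cite{HHP19}.

\begin{proofof}{Theorem~\ref{thm:theon}}
  Remark~\ref{rmk:easy} gives \ref{theon:trivial}$\implies$\ref{theon:stable}.

  For \ref{theon:stable}$\implies$\ref{theon:set}, apply Theorem~\ref{thm:finite} to the sequence
  of substructures that defines the sub-object. By~\eqref{eq:ut}, there are $\beta$ and $c>0$ with
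  $u_t(\cN)\geq c^t$ for every $t$. Lemma~\ref{lem:detect} gives sets $U_j\subseteq X$ with
  $\mu(U_j)\geq c/6$ and $e(U_j)\to 0$. Along a subsequence, their indicators converge weakly in
  $L^2(\mu)$ to some $f\geq 0$ with $\int f\,d\mu\geq c/6$. The indicators of the sets $U_j^k$ then
  converge weakly to $f(x_1)\cdots f(x_k)$, since products of functions of one variable span a
  dense subspace of $L^2(\mu^k)$. Let $w(x_1,\ldots,x_k)$ be the probability that $[k]$ is not
  uniform given that $\rn{x}_{\{i\}}=x_i$ for all $i\in[k]$. Then
  \begin{align*}
    \int w(x_1,\ldots,x_k)f(x_1)\cdots f(x_k)\,d\mu^k & = \lim_{j\to\infty}e(U_j) = 0.
  \end{align*}
  So $U\df\{x\mid f(x)>0\}$ has positive measure and $e(U)=0$, which gives~\ref{theon:set}.

  For \ref{theon:set}$\implies$\ref{theon:trivial}, note that $p(M,\rn{K}\rest_{[n]})$ has mean
  $\phi_{\cN}(M)$ and variance $O_M(1/n)$, as disjoint sets induce independent structures. By
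  Chebyshev's inequality and the Borel--Cantelli Lemma, $(\rn{K}\rest_{[n^2]})_n$ almost surely
  converges to $\phi_{\cN}$. Also almost surely, the set $\{v\mid\rn{x}_{\{v\}}\in U\}$ has density
  $\mu(U)$ in $\NN_+$ and is uniform for the pattern given by~\ref{theon:set}. Its intersections
  with the sets $[n^2]$ yield a trivial sub-object.
\end{proofof}

\section{The approximate \Erdos--Hajnal property for graphs}
\label{sec:AEHP}

We turn to the characterization by forbidden subgraphs. Of the preceding results, it uses only
Lemma~\ref{lem:avg} and the observation~\eqref{eq:ut}.

\begin{definition}
  A universal theory $T$ has the \emph{approximate \Erdos--Hajnal property} ($\AEHP$) if each limit
  of finite models of $T$ has a trivial sub-object.

  Join two distinct binary strings when the first position at which they differ is odd. This
  defines a graph $C_4^\ell$ on $\{0,1\}^{2\ell}$ and a graph $C_4^\omega$ on $\{0,1\}^{\NN_+}$.
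  Let $\cC_C$ be the class of graphs isomorphic to an induced subgraph of some $C_4^\ell$, or
  equivalently, to a finite induced subgraph of $C_4^\omega$.
\end{definition}

Reading the bits in pairs, as vertices of the $4$-cycle $00,10,01,11$, shows that these are the
recursive blow-ups of the $4$-cycle of~\cite{CM22}. As noted in~\cite{CM22b}, $\cC_C$ is the class
of cographs.

\begin{theorem}[{\cite[Theorem~8.10]{CM22}}]\label{thm:AEHP}
  For a universal theory $T$ of graphs, the following conditions are equivalent.
  \begin{enumerate}
  \item $T$ has $\AEHP$.\label{AEHP:AEHP}
  \item Some graph in $\cC_C$ fails to satisfy $T$.\label{AEHP:finite}
  \item The graph $C_4^\omega$ fails to satisfy $T$.\label{AEHP:omega}
  \end{enumerate}
\end{theorem}

By a \emph{copy} of $F$ in $G$ we mean a map $V(F)\to V(G)$, not necessarily injective, that
preserves adjacency and non-adjacency. The next lemma combines the classical fact that cographs
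have twins~\cite{CLS81} with the counting of extensions used by Alon, Pach and
Solymosi~\cite{APS01}. It is the special case of the substitution theorem of~\cite{CM22} that is
actually needed, proved without limit objects.

\begin{lemma}\label{lem:twins}
  Let $F\in\cC_C$ and let $(G_n)_n$ be a sequence of finite non-empty graphs in which the copies of
  $F$ are negligible. Then along some subsequence there are large sets $U_n\subseteq V(G_n)$ such
  that $(G_n\rest_{U_n})_n$ is almost trivial.
\end{lemma}

\begin{proof}
  We induct on $\lvert F\rvert$. The case $\lvert F\rvert\leq 1$ is vacuous, as every map is then a
  copy. Otherwise, view the vertices of $F$ as binary strings and pick distinct $v,v'$ with the
  longest common prefix. No third vertex has this prefix, since two of the three would also share
  the next bit. So $v$ and $v'$ have the same neighbors in $I\df V(F)\setminus\{v,v'\}$.

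  Write $V\df V(G_n)$. Let $Z\subseteq V^I\times V$ be the set of copies of $F-v'$ and let
  $Z'\subseteq V^I\times V^2$ be the set of copies of $F$. If $Z$ is negligible, we are done by
  induction. If not, then along a subsequence Lemma~\ref{lem:avg} gives $z\in V^I$ such that
  $U\df Z_z$ is large and $Z'_z$ is negligible. But $Z'_z$ consists of all adjacent pairs of $U^2$
  if $vv'$ is an edge, and of all non-adjacent pairs of $U^2$ if it is not.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:AEHP}}
  A graph satisfies a universal theory exactly when its finite induced subgraphs do, so
  \ref{AEHP:finite}$\iff$\ref{AEHP:omega}.

  For \ref{AEHP:finite}$\implies$\ref{AEHP:AEHP}, suppose that $F\in\cC_C$ fails to satisfy $T$. In
  a convergent sequence of models of $T$, no copy of $F$ is injective, so the copies of $F$ are
  negligible. The almost trivial sequence given by Lemma~\ref{lem:twins} has a convergent
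  subsequence, whose limit is a trivial sub-object.

  For \ref{AEHP:AEHP}$\implies$\ref{AEHP:finite}, suppose that every $C_4^n$ satisfies $T$ and let
  $\phi$ be the limit of a convergent subsequence of $(C_4^n)_n$. The members of a clique of
  $C_4^\ell$ are determined by their odd bits, and those of an anti-clique by their even bits, so
  such sets have at most $2^\ell$ of the $4^\ell$ vertices. If a sample from $C_4^n$ with
  $n\geq\ell$ is uniform, then its prefixes of length $2\ell$ form a clique or an anti-clique of
  $C_4^\ell$. A union bound over this set of prefixes gives, for either pattern,
  \begin{align*}
    u_t(\phi) & \leq 2^{4^\ell}\cdot 2^{-\ell t}.
  \end{align*}
  If $\phi$ had a trivial sub-object, then~\eqref{eq:ut} would hold for some $c>0$. Letting
  $t\to\infty$ would give $c\leq 2^{-\ell}$ for every $\ell$, which is absurd. So $T$ does not have
  $\AEHP$.
\end{proofof}

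\begin{remark}
  The three other descriptions of $\cC_C$ in~\cite[Theorem~8.10]{CM22} also follow. It is the class
  of graphs having positive density in all limits with no trivial sub-object: Lemma~\ref{lem:twins}
  gives one inclusion and the limit $\phi$ above gives the other. It is the union of the minimal
  families whose exclusion gives $\AEHP$, since by the theorem these are the singletons from
  $\cC_C$. Finally, it is the closure under substitution of the graphs with at most two vertices:
  the twins $v,v'$ give one inclusion and concatenation of strings gives the other.
\end{remark}

\begin{remark}
  For graphs, Lemma~\ref{lem:twins} alone proves Theorem~\ref{thm:finite}. Indeed, the strings
  $100\cdots$, $010\cdots$, $001\cdots$, $\ldots$ of length $2m$ with a single $1$, in this order,
  form a half-graph of order $m$ in $C_4^m$, and we can let $F$ be the graph that they induce
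  (cf.~\cite[Remark~8.6]{CM22}).
\end{remark}

\section{Conclusion and open problems}
\label{sec:concl}

The stability dichotomy and the characterization of $\AEHP$ come from the same step. When a
configuration is rare, we fix a typical part of it and pass to a large set in which a smaller
configuration is rare. For half-graphs, the part that we fix is a pair at one end. For cographs, it
is everything except two twins. Limit objects are needed only where the statement itself mentions
them.

Two questions of~\cite[\S 9]{CM22} are not addressed by these arguments. The first is whether a
stable countable model whose initial segments converge has an almost trivial set of positive
density; the gluing in Section~\ref{sec:countable} only controls a sparse set of scales. The second
is to characterize $\AEHP$ for hypergraphs by forbidden substructures.

\end{document}
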